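\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\arf}{\mathrm{Arf}}
\newcommand{\rarf}{\overline{\mathrm{Arf}}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip{\bf #1}}
\renewcommand{\refname}{\centerline{\normalsize References}}

\begin{document}
\title{\large AN ELEMENTARY PROOF OF THE CLASSIFICATION OF LINKS\\
UP TO SELF PASS-MOVE AND SELF $\#$-MOVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-4em}
{\small
\begin{quote}
\begin{center}{\sc Abstract}\end{center}
T. Shibuya and A. Yasuhara showed that link-homotopy, together with the
Arf invariants (resp. reduced Arf invariants) of the proper sublinks,
classifies links up to self pass-move (resp. self $\#$-move). We give a
direct three-dimensional proof. Its main point is that, up to self
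pass-moves, a self crossing change on a given component is determined by
linking numbers mod $2$. This follows from a change of basis on a surface
of genus two, and reduces the classification to linear algebra over $\Z_2$.
\end{quote}}

\sect{1. Introduction}

Throughout, links are tame, ordered and oriented, lie in $S^3$, and are
considered up to ambient isotopy.

Suppose that one pair of parallel strands in a diagram crosses over another
pair, and change the four crossings. This is a {\em pass-move} \cite{Kau} if
the two strands of each pair have opposite directions, and a {\em $\#$-move}
\cite{Mur} if they have the same direction. The prefix {\em self} means that
all strands involved in a move lie on one component. Self pass-moves, self
$\#$-moves and self crossing changes generate {\em self pass-equivalence},
{\em self $\#$-equivalence} and {\em link-homotopy} \cite{Mil} respectively.
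We write $[l]$ for the self pass-equivalence class of $l$.

For a link $l=k_1\cup\cdots\cup k_n$ and a nonempty set
$S\subseteq\{1,\dots,n\}$, put $l_S=\bigcup_{i\in S}k_i$. We call $S$ and $l_S$
{\em proper} if $\lk(k_i,l_S-k_i)$ is even for every $i\in S$. In that case the
Arf invariant $\arf(l_S)\in\Z_2$ is defined \cite{Rob}, and so is the
{\em reduced Arf invariant} $\rarf(l_S)=\arf(l_S)-\sum_{i\in S}\arf(k_i)$.
Link-homotopic links have the same linking numbers, hence the same proper
sets. Our aim is a simpler proof of the following theorem.

\head{Theorem 1.1} (Shibuya and Yasuhara \cite{S-Y}). {\em Let $l$ and $l'$ be
links with $n$ components.
\begin{enumerate}
\item[{\rm (i)}] They are self pass-equivalent if and only if they are
link-homotopic and $\arf(l_S)=\arf(l'_S)$ for every proper set $S$.
\item[{\rm (ii)}] They are self $\#$-equivalent if and only if they are
link-homotopic and $\rarf(l_S)=\rarf(l'_S)$ for every proper set $S$.
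\end{enumerate}}

The case $n=1$ is due to L.H. Kauffman \cite{Kau} and H. Murakami \cite{Mur},
and the case $n=2$ to Shibuya (see \cite{S-Y}). The coarser band-pass and
band-$\#$ relations were classified by J.-B. Meilhan and Yasuhara \cite{M-Y}
using claspers. The only proof of Theorem 1.1 known to us is that of
\cite{S-Y}. It rests on three earlier theorems, which describe self
pass-equivalence by singular annuli in $S^3\times[0,1]$, link-homotopy by band
sums, and link-homotopy again by quasi self $\Delta$-moves. It also needs
formulas for the Conway polynomial and an analysis of pairs of Borromean
singularities. We use none of these, and quote only three classical properties
of the Arf invariant.

Smoothing a self crossing of $k_i$ in accordance with the orientation splits
$k_i$ into two {\em lobes}. Choose one of them, $\gamma$, and call the other
$\gamma'$. Define $v\in\Z_2^n$ by
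\[v_i\equiv\lk(\gamma,\gamma'),\qquad v_j\equiv\lk(\gamma,k_j)\quad(j\neq i).\]
With this choice of lobe, the change of the crossing is said to have
{\em type} $(i,v)$. Its {\em matrix} is the $n\times n$ matrix whose $i$th row is
$v$ and whose other rows are zero. Theorem 1.1 will follow quickly from the
next result.

\head{Theorem 1.2.} {\em The additive group of $n\times n$ matrices over $\Z_2$
acts on the set of self pass-equivalence classes of $n$-component links so that
$[l']=V\cdot[l]$ whenever $l'$ is obtained from $l$ by a self crossing change
with matrix $V$.}

\medskip
Several ideas are borrowed. Passing the bands of a surface through each other
is Kauffman's method for knots \cite{Kau}; self pass-moves were introduced by
L. Cervantes and R.A. Fenn \cite{C-F} in their study of boundary links.
Lemma 2.2 is an observation of Murakami and Y. Nakanishi \cite{M-N}, and the
description of a crossing change by a doubled knot in Lemma 2.4 is folklore.
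Lemma 3.1 uses the two ways of undoing the Whitehead link, as in the link map
of Fenn and D. Rolfsen \cite{F-R}. The use of cycles without diagonals, and the
deduction of (ii) from (i), follow \cite{S-Y}.

\sect{2. Preliminaries}

These are the three properties that we quote.
\begin{enumerate}
\item[(A1)] If the components of a proper link are fused into a knot by bands
compatible with the orientations, then the Arf invariant of the knot equals
that of the link \cite{Rob}.
\item[(A2)] A crossing change on a knot changes its Arf invariant by
$\lk(\gamma,\gamma')$ mod $2$, where $\gamma,\gamma'$ are the lobes \cite{Kau}.
\item[(A3)] The Arf invariant of a knot is preserved by a pass-move \cite{Kau}
and changed by a $\#$-move \cite{Mur}.
\end{enumerate}

\head{Lemma 2.1.} {\em Let $S$ be proper and $i\in S$. A self pass-move on $k_i$
preserves $\arf(l_S)$, a self $\#$-move on $k_i$ changes it, and a self crossing
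change of type $(i,v)$ adds $\sum_{j\in S}v_j$ to it.}

\head{Proof.} Fuse $l_S$ into a knot by bands away from the move. For a crossing
change, keep the bands off $\gamma$, so that the lobes of the knot are $\gamma$
and a fusion of $\gamma'$ with $l_S-k_i$. Now apply (A1)--(A3). $\Box$

\medskip
Consequently, if a sequence of self crossing changes takes $l$ to $l'$ and the
sum of their matrices is $V$, then
\begin{equation}
\arf(l'_S)-\arf(l_S)=\sum_{i,j\in S}V_{ij}\qquad\mbox{for every proper }S.
\tag{2.1}
\end{equation}

\head{Lemma 2.2.} {\em A self pass-move can be carried out by self $\#$-moves.}

\head{Proof.} Enclose each of the two pairs of strands in a solid cylinder.
Inside each cylinder, put a zigzag in one strand and isotope so that the middle
part consists of four straight strands in a row, directed $+,+,-,-$. Passing
one cylinder through the other now consists of four $\#$-moves. $\Box$

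\medskip
A {\em flap} on $k_i$ is a compact connected oriented surface $F\subset S^3$ with
connected boundary such that $F\cap l$ is an arc of $\partial F\cap k_i$, along
which $\partial F$ and $k_i$ are oppositely oriented. This arc is the {\em root}.
Replacing the root by the rest of $\partial F$ gives a link $l*F$. For a curve
$c$ on $F$, let $q(c)\in\Z_2$ be the linking number of $c$ with its push-off from
$F$. As usual, $q$ is a function on $H_1(F;\Z_2)$ with
$q(c+c')=q(c)+q(c')+c\cdot c'$.

A thin collar $D$ of the root in $F$ is a disk, and an isotopy of $S^3$
preserving $l$ carries any such disk on $k_i$ to any other. So, when comparing
flaps on $k_i$, we may assume that they have the same root and collar $D$.
Choose a base point in $D-l$ and put $G=\pi_1(S^3-l)$.

\head{Lemma 2.3.} {\em Let $h:F\to F'$ be a homeomorphism between flaps on $k_i$
that is the identity on $D$. Suppose that, for every based loop $c$ in $F-l$,
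the loops $c$ and $h(c)$ are equal in $G$ and $q(c)=q(h(c))$. Then
$[l*F]=[l*F']$.}

\head{Proof.} Shrink $F$ within itself to the union of $D$ and thin bands, and
shrink $F'$ correspondingly. This changes the two links only by isotopy. Since
$l\cup D$ collapses to $l$, the cores of corresponding bands are homotopic,
relative to their ends, in the exterior of $l\cup D$. A generic homotopy consists
of isotopies and crossing changes among the cores. The edges of a band are
oppositely directed strands of the $i$th component of $l*F$, so each such
crossing change is a self pass-move. It also preserves $q$.

We may therefore assume that corresponding bands have the same core. They then
differ by an even number of full twists. Two full twists are removed by a self
pass-move: turn one of them into a curl, and pass the band through itself
there. $\Box$

\medskip
A {\em Whitehead flap} is a flap $T$ of genus one on $k_i$, with simple closed
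curves $a,b$ in its interior that cross exactly once, such that
\[b\mbox{ is null-homotopic in }S^3-l,\qquad q(a)=0,\qquad q(b)=1.\]
Its {\em type} is $(i,v)$, where $v_j\equiv\lk(a,k_j)$ for all $j$, including
$j=i$. Thus $v$ is the class of $a$ in $H_1(S^3-l;\Z_2)=\Z_2^n$.

For example, take a thin annulus in $S^3-l$ with core $a$ and $t$ full twists,
plumb onto it a small Hopf band with core $b$, and join the result to $k_i$ by a
band. For even $t$ this is a Whitehead flap, which we call {\em standard}.
Since $a$ is arbitrary, standard flaps of all types exist.

\head{Lemma 2.4.} {\em A link $l'$ is obtained from $l$ by a self crossing change
of type $(i,v)$ if and only if $l'=l*T$ for a standard flap $T$ of type $(i,v)$.}

\head{Proof.} Let $T$ be as in the example, with $t$ of either parity. It is the
usual genus one surface of a doubled knot of $a$, joined to $k_i$ by a band.
Changing a crossing of the clasp turns $l*T$ back into $l$. Smoothing that
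crossing amounts to cutting the Hopf band. Hence one lobe $\gamma$ is an edge of
the annulus, and the other is a band sum of the other edge with $k_i$. So the
type $(i,v)$ of the crossing change satisfies
\begin{equation}
v_i\equiv\lk(a,k_i)+t,\qquad v_j\equiv\lk(a,k_j)\quad(j\neq i).\tag{2.2}
\end{equation}
For even $t$ this proves the `if' part.

Conversely, a self crossing change is made by pushing a finger out of $k_i$ at a
point $p$ and hooking it around $k_i$ at a point $p'$. Slide the hook along the
chosen lobe until $p'$ is next to $p$, dragging the finger behind it, and pull a
short finger out of $k_i$ at $p'$. The two fingers now clasp each other and
together follow a loop $a$ parallel to the lobe. That is, $l'$ is a band sum of
$l$ with a doubled knot of $a$, so $l'=l*T$ as above and (2.2) holds. While
sliding the hook we may turn it once more around $k_i$. This changes
$\lk(a,k_i)$ by one and does not change $v_i$. By (2.2) we can therefore make $t$
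even. $\Box$

\medskip
The next lemma is the heart of the proof.

\head{Lemma 2.5.} {\em
{\rm (i)} For a Whitehead flap $T$ on $l$, the class $[l*T]$ depends only on $l$
and the type of $T$.

{\rm (ii)} If $T_1,T_2$ are disjoint Whitehead flaps of types $(i,u)$ and $(i,v)$,
then $[l*T_1*T_2]=[l*T]$ for a Whitehead flap $T$ of type $(i,u+v)$.}

\head{Proof.} Let $T$ be a Whitehead flap on $k_i$, and orient $b$. Killing $b$
in $\pi_1(T)$ leaves an infinite cyclic group. So there is $x\in G$, the
{\em label} of $T$, such that each based loop $c$ in $T$ represents $x^{c\cdot b}$.
The class of $x$ in $\Z_2^n$ is the vector in the type of $T$. Moreover $q$ is $1$
on $b$ and $0$ on the other three elements of $H_1(T;\Z_2)$. Cutting along $b$
shows that any two Whitehead flaps are related by a homeomorphism that is the
identity on $D$ and matches the oriented curves $b$. By Lemma 2.3, the class
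$[l*T]$ depends only on the label. Denote it by $w(x)$.

Now let $T_1,T_2$ be as in (ii), with curves $a_1,b_1$ and $a_2,b_2$. Join them by
a narrow strip along $k_i$ to form a flap $F$ of genus two, so that
$l*F=l*T_1*T_2$. Killing $b_1$ and $b_2$ in $\pi_1(F)$ leaves a free group of rank
two. So there are $x,y\in G$, with classes $u,v\in\Z_2^n$, such that the element
of $G$ represented by a based loop in $F$ is found by reading $x^{\pm1}$ at each
crossing with $b_1$ and $y^{\pm1}$ at each crossing with $b_2$. We shall show that
\begin{equation}
[l*F]=w(xy)\quad\mbox{and}\quad[l*F]=w(xy^{-1}).\tag{2.3}
\end{equation}

Fix $\varepsilon=\pm1$. Cutting $F$ along $b_1$ and $b_2$ leaves a disk with four
holes. Hence there is a simple based loop $a$, meeting $D$ in an arc, that crosses
$b_1$ once and then $b_2$ once and reads $xy^\varepsilon$. In $H_1(F;\Z_2)$ it is
the sum of $a_1$ or $a_1+b_1$ and of $a_2$ or $a_2+b_2$, so $q(a)=0$. A regular
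neighborhood $T$ of $D\cup a\cup b_1$ in $F$ is thus a Whitehead flap with label
$xy^\varepsilon$.

Let $\alpha$ be the arc of $a$ that joins $b_1$ to $b_2$ and misses $D$. In the cut
surface, $\alpha$ joins two holes; let $\beta$ be the curve surrounding $\alpha$
and these two holes. It misses $D\cup a\cup b_1$, so we may take it in the genus
one surface $F-T$. Being a band sum of $b_1$ and $b_2$, the curve $\beta$ is
nonseparating and null-homotopic in $S^3-l$, and
\[q(\beta)=q(b_1)+q(b_2)=0.\]
Present $F-T$ as a disk with two bands, so that $\beta$ consists of the core of
one band and a chord of the disk. By Lemma 2.3, we may replace this band by a
push-off of a strip around the chord without changing $[l*F]$. After that,
$\beta$ bounds a thin disk, (chord)$\,\times\,$(short interval), which meets
$F\cup l$ only in $\beta$. Compressing $F$ along this disk leaves $T$ and
$\partial F$ unchanged and turns $F-T$ into a disk. So $l*F$ is now isotopic to
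$l*T$. This proves (2.3), and with it (ii).

Every pair $x,y\in G$ arises from two disjoint standard flaps. Hence (2.3) gives
$w(xy)=w(xy^{-1})$ for all $x,y$. Substituting $xy$ for $x$, we get
\[w(xy^2)=w(x)\qquad(x,y\in G).\]
The squares generate the kernel of $G\to H_1(S^3-l;\Z_2)$, because a group of
exponent two is abelian. So $w(x)$ depends only on the class of $x$ in $\Z_2^n$,
which proves (i). $\Box$

\sect{3. Proofs of Theorems 1.1 and 1.2}

{\bf Proof of Theorem 1.2.} Put $\tau_{i,v}[l]=[l*T]$, where $T$ is a standard flap
of type $(i,v)$. By Lemma 2.5(i), the choice of $T$ does not matter. Suppose that
$l_1$ is obtained from $l$ by a self pass-move in a ball $B$, and choose $T$
disjoint from $B$. Then $T$ is a standard flap of the same type on $l_1$, and the
same move takes $l*T$ to $l_1*T$. So $\tau_{i,v}$ is well defined on classes.

Standard flaps $T_1,T_2$ of any two types can be chosen disjoint. Then $T_2$ is a
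standard flap of unchanged type on $l*T_1$, since $\partial T_1$ bounds a surface
disjoint from $T_2$; and the same holds with the roles exchanged. Hence the maps
$\tau_{i,v}$ commute, and $\tau_{i,u}\tau_{i,v}=\tau_{i,u+v}$ by Lemma 2.5(ii).
By Lemma 2.4, a self crossing change of type $(i,v)$ takes $[l]$ to
$\tau_{i,v}[l]$. Changing the crossing of a small kink in $k_i$ does not change
$l$, and has type $(i,0)$ for the small lobe. So $\tau_{i,0}$ is the identity.
We obtain the action by letting the matrix with rows $r_1,\dots,r_n$ act as
$\tau_{1,r_1}\cdots\tau_{n,r_n}$. $\Box$

\medskip
Let $E_{ij}$ be the matrix units. For a link $l$, put
$\lambda_{ij}\equiv\lk(k_i,k_j)$ (mod $2$) and
$R_i=\sum_{j\neq i}\lambda_{ij}E_{ij}$.

\head{Lemma 3.1.} {\em The matrices $R_i$ and $E_{ij}+E_{ji}$ $(i\neq j)$ fix $[l]$.}

\head{Proof.} Change the crossing of a small kink in $k_i$ again, but choose the
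large lobe. The matrix is now $R_i$, so $R_i$ fixes $[l]$.

Next take a ball $B$ that meets $l$ in two parallel unknotted arcs
$s_i\subset k_i$ and $s_j\subset k_j$. Inside $B$, attach to $s_i$ by a straight
band the standard flap whose annulus is untwisted and follows a small meridian
of $s_j$. By Lemma 2.4 this is a self crossing change with matrix $E_{ij}$. The
untwisted double of a trivial knot is trivial, so an isotopy of $B$ relative to
$\partial B$ carries the new $i$th arc back to $s_i$. It carries $s_j$ to some arc
$s'_j$. Since $\pi_1(B-s_i)\cong\Z$ and $\lk(k_i,k_j)$ has not changed, $s'_j$ is
homotopic to $s_j$ in $B-s_i$ relative to its ends. So self crossing changes of
$s'_j$ in $B$ bring us back to $l$. Choose all their lobes inside $B$. The sum of
the matrices of the whole sequence fixes $[l]$, and has the form
\[E_{ij}+\mu E_{ji}+\nu E_{jj}.\]
The numbers $\mu,\nu$ depend only on what happens in $B$. We may therefore compute
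them with $s_i\cup s_j$ closed up to a trivial two-component link. Then (2.1) for
$S=\{j\}$ and $S=\{i,j\}$ gives $\nu=0$ and $\mu=1$. $\Box$

\head{Proof of Theorem 1.1.} A self pass-move or self $\#$-move consists of four
self crossing changes. By Lemma 2.1, the former preserves every $\arf(l_S)$. The
latter, applied to $k_i$, changes both $\arf(l_S)$ and $\arf(k_i)$ when $i\in S$,
so it preserves every $\rarf(l_S)$. This proves the `only if' parts.

(i) Take a sequence of self crossing changes from $l$ to $l'$, and let $V$ be the
sum of their matrices. Then $[l']=V\cdot[l]$ by Theorem 1.2. By (2.1) and the
hypothesis,
\begin{equation}
\sum_{i,j\in S}V_{ij}=0\qquad\mbox{for every proper }S.\tag{3.1}
\end{equation}
In view of Lemma 3.1, the following claim gives $[l']=[l]$.

\head{Claim.} $V$ is a sum of matrices $R_i$ and $E_{ij}+E_{ji}$.

\head{Proof.} Put $c_{ij}=V_{ij}+V_{ji}$, and let $\Gamma$ be the graph on
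$\{1,\dots,n\}$ whose edges are the pairs with $\lambda_{ij}=1$. We apply (3.1) to
three kinds of proper sets. A single vertex gives $V_{ii}=0$. A pair that is not
an edge gives $c_{ij}=0$. The vertex set of a cycle of $\Gamma$ without diagonals
then shows that $c$ sums to zero along that cycle. Splitting along diagonals, we
see that $c$ sums to zero along every cycle. Hence there are
$\epsilon_i\in\Z_2$ with $c_{ij}=\epsilon_i+\epsilon_j$ on all edges, that is,
$c_{ij}=\lambda_{ij}(\epsilon_i+\epsilon_j)$ for all $i\neq j$. So
$V+\sum_i\epsilon_iR_i$ is symmetric with zero diagonal, and is a sum of matrices
$E_{ij}+E_{ji}$. $\Box$

\medskip
(ii) Perform one self $\#$-move on each $k_i$ with $\arf(k_i)\neq\arf(k'_i)$. This
preserves the link-homotopy class and the reduced Arf invariants, and makes the
Arf invariants of corresponding components equal. The new link and $l'$ therefore
satisfy the conditions of (i). They are self pass-equivalent, and so self
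$\#$-equivalent by Lemma 2.2. $\Box$

\end{document}
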